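# LEVI FLAT HYPERSURFACES WITH THE OKA–WEIL PROPERTY ON BOTH SIDES

Claude

*Autonomous unpublished manuscript*

**Abstract** Let $n\ge 2$. We construct a closed real analytic Levi flat hypersurface which divides $\mathbb C^n$ into two domains, such that the Oka–Weil approximation theorem holds for maps from $\mathbb C^{n-1}$ into each of them. The hypersurface can be chosen to separate any two disjoint discrete sets.

## 1. The result

Let $\Omega\subset\mathbb C^n$ be a domain. We say that $\Omega$ has the *Oka–Weil property in dimension $d$* if, for every polynomially convex compact set $K\subset\mathbb C^d$, every holomorphic map from a neighbourhood of $K$ to $\Omega$ is a uniform limit on $K$ of entire maps $\mathbb C^d\to\Omega$. Requiring this only for convex $K$ gives the property $\mathrm{CAP}_d$ of [F2]. It was proved recently that $\Omega$ is an Oka manifold if and only if it satisfies $\mathrm{CAP}_n$ [ADGWX].

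Forstnerič and Wold [FW2] asked whether a smooth hypersurface can divide $\mathbb C^n$ into Oka domains. If both sides are to be pseudoconvex, the hypersurface must be Levi flat. In $\mathbb C^2$ this is forced in any case, since a strongly pseudoconvex boundary point produces a nonconstant bounded plurisubharmonic function. The Fatou–Bieberbach domain of Stensønes [S] gives a $C^\infty$ Levi flat hypersurface with one Oka side, and it is an open problem whether such a domain in $\mathbb C^n$ can have real analytic boundary. We know of no earlier example of a closed real analytic Levi flat hypersurface in $\mathbb C^n$ with even one side containing a dense entire curve. Here we obtain approximation on both sides, in all source dimensions below $n$.

**THEOREM 1.1** *Let $n\ge2$ and let $Z_+,Z_-$ be disjoint closed discrete subsets of $\mathbb C^n$. There is a closed, connected, real analytic Levi flat hypersurface $\Sigma\subset\mathbb C^n$ whose complement has exactly two components $\Omega_+\supset Z_+$ and $\Omega_-\supset Z_-$. Each of them is a pseudoconvex Runge domain with the Oka–Weil property in dimension $n-1$.*

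**COROLLARY 1.2** *(a) Each of $\Omega_\pm$ contains a dense entire curve. In particular, its Kobayashi pseudodistance vanishes, and every continuous plurisubharmonic function on it which is bounded above is constant.*

*(b) Whenever $1\le d<n$, some real analytic Levi flat hypersurface divides $\mathbb C^n$ into two domains of holomorphy which satisfy $\mathrm{CAP}_d$ but not $\mathrm{CAP}_{d+1}$.*

Complements of certain discrete sets were known to separate $\mathrm{CAP}_d$ from $\mathrm{CAP}_{d+1}$ [RR, F2], but they are not pseudoconvex. For related projective examples see [WZ].

By the proof of (b), the dimension $n-1$ in Theorem 1.1 cannot be raised. The theorem falls one source dimension short of the question of Forstnerič and Wold, which we do not settle.

## 2. Preliminaries

Put $d=n-1$, except in the proof of Corollary 1.2(b), and write $P_r=\{\zeta\in\mathbb C^d:\max_j|\zeta_j|\le r\}$. All balls in $\mathbb C^n$ are centered at the origin. We use the Oka principle in the following form [F3, Theorem 5.4.4].

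**LEMMA 2.1** *Let $X$ be a reduced Stein space, $K\subset X$ a compact $\mathcal O(X)$-convex set and $A\subset X$ a closed subvariety. Let $h$ be a continuous map from $X$ to an Oka manifold, holomorphic near $K$ and on $A$. Then $h$ is a uniform limit on $K$ of holomorphic maps on $X$ which agree with $h$ on $A$.*

The next statement is contained in [ADGWX, Theorem 1.4].

**LEMMA 2.2** *A complex manifold of dimension $m$ is Oka if each of its points lies in an open subset biholomorphic to $\mathbb C^m$.*

**LEMMA 2.3** *If $E\subset\mathbb C^n$ is compact and polynomially convex, then $\mathbb C^n\setminus E$ has the Oka–Weil property in dimension $d$.*

**Proof** The domain $\mathbb C^n\setminus E$ is Oka [K] and $(n-1)$-connected [F1]. Let $f$ map a neighbourhood $U$ of a polynomially convex compact set $K\subset \mathbb C^d$ holomorphically into it. Choose a strongly plurisubharmonic Morse exhaustion function $\rho$ on $\mathbb C^d$, with $0$ a regular value, such that $K\subset\{\rho<0\}$ and $\{\rho\le0\}\subset U$. Its critical points have index at most $d$, so $f$ extends continuously from $\{\rho\le 0\}$ to a map $\mathbb C^d\to\mathbb C^n\setminus E$. Now apply Lemma 2.1. ∎

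We also need the Andersén–Lempert theorem with parameters [Ku]. For the passage from Runge domains to compact sets see [FR, Lemma 2.2].

**LEMMA 2.4** *Let $W\subset\mathbb C^d\times\mathbb C^n$ be open. Let $\varphi_t\colon W\to\mathbb C^d\times\mathbb C^n$, $0\le t\le1$, be a smooth isotopy of injective holomorphic maps which preserve the coordinate $\zeta\in\mathbb C^d$, with $\varphi_0=\mathrm{id}$. Suppose that $M\subset W$ is compact and that every $\varphi_t(M)$ is polynomially convex. Then $\varphi_1$ is a uniform limit on $M$ of automorphisms of $\mathbb C^d\times\mathbb C^n$ of the form $(\zeta,x)\mapsto(\zeta,\Phi_\zeta(x))$.*

Finally, we use two classical facts which can be found in [St].

*Kallin's lemma:* the union of two polynomially convex compact sets is polynomially convex if an entire function maps them into disjoint closed discs.

*Rossi's local maximum principle:* let $\widehat E$ be the polynomial hull of a compact set $E$, let $A\subset\widehat E\setminus E$ be nonempty and compact, and let $h$ be holomorphic near $A$. Then the maximum of $|h|$ on $A$ is attained on the boundary of $A$ relative to $\widehat E$.

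## 3. Outline of the proof

The hypersurface will be pulled back from the universal covering of $\mathbb C^2\setminus\mathbb R^2$. We write this covering as
$$
Y=\{(z,s)\in\mathbb C^2\times\mathbb R:\ \operatorname{Im}z=\rho\,(\cos s,\sin s)\ \text{ for some }\rho>0\},
$$
with $p(z,s)=z$ and $\theta(z,s)=s$. The complex structure is the one which makes $p$ locally biholomorphic, and $\theta$ is then real analytic. Fix a complete distance on $Y$.

For an open interval $I\subset\mathbb R$, possibly unbounded, let $Y_I=\theta^{-1}(I)$. Each $Y_I$ is homeomorphic to $\mathbb R^4$, so Tietze's extension theorem applies to maps into it. If $\ell_a(z)=z_2\cos a-z_1\sin a$, where $a\in\mathbb R$, then
$$
\operatorname{Im}\,\ell_a(p(y))=|\operatorname{Im}p(y)|\,\sin(\theta(y)-a)\qquad(y\in Y).\tag{3.1}
$$

**LEMMA 3.1** *If the length of $I$ exceeds $\pi$, then $Y_I$ is an Oka manifold. In particular, $Y$ is Oka.*

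For a holomorphic map $F$ with values in $Y$ put $u_F=\theta\circ F$.

**LEMMA 3.2** *Let $F\colon\mathbb C^n\to Y$ be holomorphic, let $B$ be a closed ball and let $c\in\mathbb R$. Then $B\cap\{u_F\le c\}$ and $B\cap\{u_F\ge c\}$ are polynomially convex.*

We may assume that $Z_+$ and $Z_-$ are nonempty. Put $Z=Z_+\cup Z_-$ and choose $y_\pm\in Y$ with $\theta(y_\pm)=\pm1$. Let $\mathcal F$ be the space of holomorphic maps $F\colon\mathbb C^n\to Y$ which equal $y_+$ on $Z_+$ and $y_-$ on $Z_-$. With the compact-open topology it is completely metrizable. It is nonempty by Lemmas 2.1 and 3.1.

We shall take $\Sigma$ to be a regular level set of $u_F$ for a generic $F\in\mathcal F$. The main step is the following.

**LEMMA 3.3** *Let $F\in\mathcal F$ and $c\in\mathbb R$. Let $K\subset P_r$ be compact and polynomially convex, and let $f\colon\mathbb C^d\to\mathbb C^n$ be an entire map with $u_F>c$ on $f(K)$. For every $\varepsilon>0$ and every neighbourhood $\mathcal N$ of $F$ in $\mathcal F$ there are $F'\in\mathcal N$ and an entire map $g\colon\mathbb C^d\to\mathbb C^n$ such that*

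*(i) $|g-f|<\varepsilon$ on $K$,*

*(ii) $u_{F'}>c$ on $g(P_r)$.*

*The same holds with "$<c$" in place of both occurrences of "$>c$".*

The difficulty is that $F$ must be kept almost unchanged on a given ball $B$. We shall choose $g$ so that $g(P_r)$ lies in a closed subvariety $V$ of a larger ball, where $V$ misses $B\cap\{u_F\le c\}$. The values of $F'$ along $V$ can then be prescribed by the Oka principle.

## 4. Completion of the proof, assuming Lemmas 3.1–3.3

Call a polynomial *rational* if its coefficients lie in $\mathbb Q+i\mathbb Q$. Let $\mathcal K$ be the countable family of sets
$$
\{\zeta\in P_m:\ |q_1(\zeta)|\le1,\dots,|q_l(\zeta)|\le1\},
$$
where $m,l\in\mathbb N$ and the $q_j$ are rational polynomials. These sets are polynomially convex. If $K$ is compact and polynomially convex and $U$ is a neighbourhood of $K$, then $K\subset K'\subset U$ for some $K'\in\mathcal K$.

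Take rational numbers $c<c'$, a set $K\in\mathcal K$, a rational polynomial map $f\colon\mathbb C^d\to\mathbb C^n$ and $k\in\mathbb N$ with $K\subset P_k$. Consider the set of all $F\in\mathcal F$ which satisfy at least one of the conditions
$$
u_F<c'\ \text{ at some point of } f(K),\tag{4.1}
$$
$$
\text{some entire } g\colon\mathbb C^d\to\mathbb C^n \text{ has } |g-f|<1/k \text{ on } K \text{ and } u_F>c \text{ on } g(P_k).\tag{4.2}
$$
This set is open. It is also dense: if (4.1) fails, then $u_F>c$ on $f(K)$, and Lemma 3.3 gives maps arbitrarily close to $F$ which satisfy (4.2). The same is true with $-u_F$ in place of $u_F$. By Baire's theorem some $F\in\mathcal F$ belongs to all of these countably many sets. Fix it and write $u=u_F$.

By Sard's theorem $u$ has a regular value $a\in(-1,1)$. Put
$$
\Sigma=\{u=a\},\qquad \Omega_+=\{u>a\},\qquad\Omega_-=\{u<a\}.
$$
Then $Z_\pm\subset\Omega_\pm$, and $\Sigma$ is a nonempty closed real analytic hypersurface. By (3.1), the pluriharmonic function $\operatorname{Im}(\ell_a\circ p\circ F)$ is a defining function for $\Sigma$ on $\{|u-a|<\pi\}$. Hence $\Sigma$ is Levi flat.

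We prove the approximation property for $\Omega_+$. For $\Omega_-$ one replaces $u$ by $-u$. Let $K\subset\mathbb C^d$ be compact and polynomially convex and let $h$ map a neighbourhood of $K$ holomorphically into $\Omega_+$. We claim that for all $\varepsilon>0$ and $r>0$ there is an entire map $g\colon\mathbb C^d\to\mathbb C^n$ with
$$
|g-h|<\varepsilon\ \text{ on }K,\qquad g(P_r)\subset\Omega_+ .\tag{4.3}
$$

Enlarging $K$ within the domain of $h$, we may assume that $K\in\mathcal K$. The Oka–Weil theorem gives a rational polynomial map $f$ with $|f-h|<\varepsilon/2$ on $K$ and $f(K)\subset\Omega_+$. Choose rational numbers $c,c'$ with
$$
a<c<c'<\min_{f(K)}u,
$$
and choose $k>\max\{r,2/\varepsilon\}$ with $K\subset P_k$. Condition (4.1) fails, so (4.2) holds. This proves (4.3).

Now fix $r$ with $K\subset P_r$, and fix $\varepsilon_0>0$. By (4.3) there is an entire map $g_1$ with $|g_1-h|<\varepsilon_0$ on $K$ and $g_1(P_{r+1})\subset\Omega_+$. Suppose that $g_j$ has been found with $g_j(P_{r+j})\subset\Omega_+$. Choose $\varepsilon_j>0$ so that
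$$
\varepsilon_j<\varepsilon_{j-1}/2,\qquad 2\varepsilon_j<\operatorname{dist}(g_j(P_{r+j}),\Sigma).
$$
Applying (4.3) to $g_j$ on $P_{r+j}$, we get $g_{j+1}$ with $|g_{j+1}-g_j|<\varepsilon_j$ on $P_{r+j}$ and $g_{j+1}(P_{r+j+1})\subset\Omega_+$.

The maps $g_j$ converge to an entire map $g$ with $|g-g_j|\le2\varepsilon_j$ on $P_{r+j}$. Therefore $g(\mathbb C^d)\subset\Omega_+$ and $|g-h|\le2\varepsilon_0$ on $K$. This is the Oka–Weil property.

Taking for $K$ a set of two points, we see that $\Omega_+$ and $\Omega_-$ are connected. Since $H_1(\mathbb C^n)=0$, the Mayer–Vietoris sequence shows that $\Sigma$ is connected. By Lemma 3.2 the sets $\{|x|\le j,\ u\ge a+1/j\}$, $j\in\mathbb N$, are polynomially convex, and their interiors exhaust $\Omega_+$. So $\Omega_+$ is pseudoconvex and Runge, and likewise $\Omega_-$. This proves Theorem 1.1, given the three lemmas.

**Proof of Corollary 1.2** (a) The union of a closed polydisc and a point is polynomially convex. So every entire map $\mathbb C^d\to\Omega_\pm$ can be approximated on a given polydisc by another one whose restriction to the first coordinate axis passes near a given point of $\Omega_\pm$. Repeat this on larger and larger polydiscs along a dense sequence of points, with errors decreasing as in the preceding limit argument. The restriction of the limit to the axis is a dense entire curve. The other assertions follow by continuity and by Liouville's theorem for subharmonic functions.

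(b) By [RR, Theorem 4.5] there is a closed discrete set $Z_+\subset\mathbb C^{d+1}$ which meets the range of every entire self-map whose Jacobian is not identically zero. Let $Z_-$ be a translate of $Z_+$ disjoint from it, and apply Theorem 1.1 in $\mathbb C^{d+1}$.

The domains $\Omega_\pm$ satisfy $\mathrm{CAP}_d$. Since $\Omega_\pm$ misses $Z_\mp$, the inclusion of a small closed ball into $\Omega_\pm$ is not a limit of entire maps $\mathbb C^{d+1}\to\Omega_\pm$. Thus $\mathrm{CAP}_{d+1}$ fails. Both facts are preserved by taking the product with $\mathbb C^{n-d-1}$. ∎

## 5. Proof of Lemma 3.3

The subvariety will come from the following lemma, which is proved in Section 6.

**LEMMA 5.1** *Let $E\subset\mathbb C^n$ be compact and polynomially convex and let $f\colon\mathbb C^d\to\mathbb C^n\setminus E$ be entire. For all $r,R,\varepsilon>0$ there is an entire map $g\colon\mathbb C^d\to\mathbb C^n$ such that*

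*(i) $|g-f|<\varepsilon$ on $P_r$,*

*(ii) $g(P_{3r})\cap E=\emptyset$,*

*(iii) $|g|>R$ on the boundary $bP_{3r}$.*

We treat the inequality "$>c$" in Lemma 3.3. The other case is identical, with $(-\infty,c)$ in place of $(c,\infty)$.

Choose a closed ball $B$ and $\eta>0$ such that every element of $\mathcal F$ within distance $\eta$ of $F$ on $B$ belongs to $\mathcal N$. The set $E=B\cap\{u_F\le c\}$ misses $f(K)$, and it is polynomially convex by Lemma 3.2. Lemma 2.3 gives an entire map $f_1\colon\mathbb C^d\to\mathbb C^n\setminus E$ with $|f_1-f|<\varepsilon/2$ on $K$.

Let $B'=\{|x|<R\}$ contain $B$ and the closed $\varepsilon$-neighbourhood of $f_1(P_r)$. By Lemma 5.1 there is an entire map $g$ with
$$
|g-f_1|<\varepsilon/2\ \text{ on }P_r,\qquad g(P_{3r})\cap E=\emptyset,\qquad |g|>R\ \text{ on } bP_{3r}.\tag{5.1}
$$
The set $g(P_{3r})$ has measure zero and $Z$ is countable. After adding a small generic constant vector to $g$, we keep (5.1) and also have $g(P_{3r})\cap Z=\emptyset$. Property (i) of Lemma 3.3 holds.

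By the last condition in (5.1), $g$ maps $g^{-1}(B')\cap\operatorname{Int}P_{3r}$ properly into $B'$. By Remmert's theorem its image $V$ is a closed subvariety of $B'$. We have
$$
g(P_r)\subset V,\qquad V\cap Z=\emptyset,\qquad u_F>c\ \text{ on } V\cap B.
$$
Choose closed balls $B\subset\subset B_1\subset\subset B_2\subset B'$ such that $u_F>c$ on $V\cap B_2$.

The compact set $V\cap B_2$ is $\mathcal O(V)$-convex, and $F$ maps a closed neighbourhood of it in $V$ into $Y_{(c,\infty)}$. By Tietze's theorem and Lemmas 2.1 and 3.1 there are holomorphic maps
$$
H_j\colon V\to Y_{(c,\infty)},\qquad H_j\to F\ \text{ uniformly on }V\cap B_2 .\tag{5.2}
$$
Let $A=V\cup(Z\cap B')$. This is a closed subvariety of $B'$. Extend $H_j$ to a holomorphic map $A\to Y$ by putting $H_j=F$ on $Z\cap B'$.

We next extend $H_j$ across $B_1$. By Cartan's extension theorem, the restriction
$$
\mathcal O(\operatorname{Int}B_2)\to\mathcal O(A\cap\operatorname{Int}B_2)
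$$
is a continuous surjection of Fréchet spaces, so it is open. Hence there are holomorphic maps $e_j\colon\operatorname{Int}B_2\to\mathbb C^2$ which tend to $0$ locally uniformly and equal $p\circ H_j-p\circ F$ on $A\cap\operatorname{Int}B_2$.

For large $j$ we have $|e_j|<|\operatorname{Im}(p\circ F)|$ on $B_1$. For $x\in B_1$ there is then a unique point $F_j(x)\in Y$ with
$$
p(F_j(x))=p(F(x))+e_j(x),\qquad |\theta(F_j(x))-u_F(x)|<\pi/2 .
$$
The maps $F_j$ are continuous on $B_1$ and holomorphic in its interior, and they converge to $F$ uniformly. By (5.2) and uniqueness, $F_j=H_j$ on $A\cap B_1$ for large $j$. Fix such a $j$ for which also $\operatorname{dist}(F_j,F)<\eta/3$ on $B$.

Together, $F_j$ and $H_j$ define a continuous map on $B_1\cup A$, which extends continuously to $B'$. Lemma 2.1 gives a holomorphic map $G\colon B'\to Y$ such that
$$
G=H_j\ \text{ on }A,\qquad \operatorname{dist}(G,F)<2\eta/3\ \text{ on }B .
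$$
In particular, $u_G>c$ on $g(P_r)$ and $G=F$ on $Z\cap B'$.

Finally, choose closed balls $B_3\subset\subset B_4\subset B'$ with $B\cup g(P_r)\subset B_3$. The map equal to $G$ on $B_4$ and to $F$ on $Z$ extends continuously to $\mathbb C^n$. By Lemma 2.1, $G$ is a uniform limit on $B_3$ of maps $F'\in\mathcal F$. If the approximation is close enough, then $F'\in\mathcal N$ and $u_{F'}>c$ on $g(P_r)$. ∎

## 6. Proof of Lemma 5.1

We first move the graph of $f$ away from $E$ by a family of automorphisms, as in [K] and [FW1]. We then add high powers of the coordinates, a device which goes back to Bishop [B].

Put $L=P_{3r}$. Choose $T>0$ with $|x_n|\le T$ on $E$, and let $q=(0,\dots,0,T+2)$. There is a homotopy of entire maps $f_t\colon\mathbb C^d\to\mathbb C^n\setminus E$, smooth in $(t,\zeta)$, with $f_0=f$ and $f_1\equiv q$. To obtain it, first contract the source to the origin and then follow a path from $f(0)$ to $q$ in the connected set $\mathbb C^n\setminus E$.

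Let $\Gamma_t$ be the graph of $f_t$ over $L$. We claim that
$$
M_t=(L\times E)\cup\Gamma_t
$$
is polynomially convex. Each of the two pieces is. The functions $h_j(\zeta,x)=x_j-f_{t,j}(\zeta)$, $1\le j\le n$, have no common zero on some Stein neighbourhood of $L\times E$. There we can write $\sum a_jh_j=1$ with holomorphic $a_j$. Approximating the $a_j$ on $L\times E$ by polynomials, we get an entire function $h$ with $h=0$ on $\Gamma_t$ and $|h-1|<1/2$ on $L\times E$. Kallin's lemma proves the claim.

Let $U$ be a bounded open neighbourhood of $L$. Choose $\delta>0$ such that $\operatorname{dist}(f_t(\zeta),E)>2\delta$ for $\zeta\in\overline U$ and $0\le t\le1$. On $U\times\{\operatorname{dist}(x,E)<\delta\}$ let $\varphi_t$ be the identity. On $\{\zeta\in U,\ |x-f(\zeta)|<\delta\}$ put
$$
\varphi_t(\zeta,x)=(\zeta,\ x+f_t(\zeta)-f(\zeta)).
$$
These maps are injective on the union of the two sets, and $\varphi_t(M_0)=M_t$. Lemma 2.4 gives an automorphism $(\zeta,x)\mapsto(\zeta,\Phi_\zeta(x))$ of $\mathbb C^d\times\mathbb C^n$ with
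$$
|\Phi_\zeta(x)-x|<1,\qquad |\Phi_\zeta(f(\zeta))-q|<1\qquad(\zeta\in L,\ x\in E).\tag{6.1}
$$

For $m\in\mathbb N$ define
$$
w_m(\zeta)=\Phi_\zeta(f(\zeta))+\Bigl(\bigl(\tfrac{\zeta_1}{2r}\bigr)^m,\dots,\bigl(\tfrac{\zeta_d}{2r}\bigr)^m,0\Bigr),\qquad g_m(\zeta)=\Phi_\zeta^{-1}(w_m(\zeta)).
$$
The maps $g_m$ are entire and converge to $f$ uniformly on $P_r$.

Let $\zeta\in L$. By (6.1), the last coordinate of $w_m(\zeta)$ has modulus greater than $T+1$, while that of any point of $\Phi_\zeta(E)$ has modulus less than $T+1$. So $g_m(L)$ misses $E$.

On $bL$ the maps $w_m$ tend to infinity uniformly. For large $m$ their values there lie outside the compact set $\{\Phi_\zeta(x):\zeta\in L,\ |x|\le R\}$, and so $|g_m|>R$ on $bL$. Thus $g=g_m$ satisfies (i)–(iii) for large $m$. ∎

## 7. Proof of Lemma 3.2

Write $u=u_F$ and $E=B\cap\{u\le c\}$. We may assume that $E\ne\emptyset$. Since $\widehat E\subset B$, it suffices to show that $\mu=\max_{\widehat E}u$ is at most $c$.

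Suppose that $\mu>c$, and choose $a$ with $\max\{c,\mu-\pi/2\}<a<\mu$. The compact set $A=\widehat E\cap\{u\ge a\}$ misses $E$, and its boundary relative to $\widehat E$ lies in $\{u=a\}$. By (3.1), the entire function $h=\exp(-i\,\ell_a\circ p\circ F)$ satisfies
$$
|h|=\exp\bigl(|\operatorname{Im}(p\circ F)|\,\sin(u-a)\bigr).
$$
So $|h|=1$ on the relative boundary of $A$, while $|h|>1$ at a point of $A$ where $u=\mu$. This contradicts Rossi's principle.

The statement for $\{u\ge c\}$ follows by composing $F$ with the automorphism $(z_1,z_2,s)\mapsto(z_1,-z_2,-s)$ of $Y$. ∎

## 8. Proof of Lemma 3.1

Let $Q=\{z\in\mathbb C^2:\operatorname{Re}z_1\ge0,\ \operatorname{Re}z_2\ge0\}$. We first show that
$$
\mathbb C^2\setminus Q\ \text{ is a union of domains biholomorphic to }\mathbb C^2.\tag{8.1}
$$
We use a basin of attraction, in the manner of [RR]. For other Fatou–Bieberbach domains avoiding tubes see [DGWX].

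Consider the automorphism
$$
H(z_1,z_2)=\Bigl(z_2,\ \tfrac12 z_1+\bigl(1-e^{-2(z_2+1)}\bigr)^2-\tfrac12\Bigr).
$$
If $\operatorname{Re}z_2\ge0$, then $w=e^{-2(z_2+1)}$ satisfies $|w|<1/7$, and so
$$
\operatorname{Re}\,(1-w)^2\ge1-2|w|-|w|^2>1/2 .
$$
Hence $H(Q)\subset Q$.

The point $z^0=(-1,-1)$ is fixed by $H$, and the eigenvalues of $H'(z^0)$ are $\pm1/\sqrt2$. Its basin of attraction $D$ is therefore biholomorphic to $\mathbb C^2$ [RR, Appendix]. Since $Q$ is closed and forward invariant and does not contain $z^0$, the basin misses $Q$.

Let $b\notin Q$. By symmetry we may assume that $\operatorname{Re}b_1<0$. For $\lambda>0$ the shear
$$
(z_1,z_2)\mapsto\bigl(z_1,\ z_2+1-e^{-\lambda(z_1-i\operatorname{Im}b_1)}\bigr)
$$
maps $Q$ into $Q$. For large $\lambda$ it sends $b$ to a point whose coordinates both have negative real part. Follow it by an imaginary translation and by positive dilations of the coordinates. This gives an automorphism $\Psi$ with $\Psi(Q)\subset Q$ and $\Psi(b)=z^0$. The domain $\Psi^{-1}(D)$ contains $b$ and misses $Q$, which proves (8.1).

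Now let $I$ have length greater than $\pi$. Each point of $I$ lies in an open subinterval $J\subset I$ whose length is strictly between $\pi$ and $2\pi$. The projection $p$ maps $Y_J$ biholomorphically onto $\{z:\operatorname{Im}z\notin C\}$, where $C\subset\mathbb R^2$ is a closed sector with vertex at the origin and opening strictly between $0$ and $\pi$.

Let $\Lambda$ be a real linear isomorphism taking $C$ onto the closed first quadrant. Then $z\mapsto-i\Lambda z$ maps $p(Y_J)$ onto $\mathbb C^2\setminus Q$. By (8.1), every point of $Y_I$ lies in an open subset biholomorphic to $\mathbb C^2$, so $Y_I$ is Oka by Lemma 2.2. ∎

All the lemmas are now proved, and with them Theorem 1.1.
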